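# A short proof of the classification of vertex-primitive regular maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jones and Mačaj classified the finite regular maps whose automorphism group acts faithfully and primitively on the vertices. Their proof uses the O'Nan–Scott theorem, Li's list of almost simple primitive groups with dihedral stabilisers, and the classification of vertex-primitive orientably regular maps. We give a short proof that uses none of these. For even valency it does not need the classification of finite simple groups. For odd valency it uses the list of simple groups, and a single trace argument excludes all groups of Lie type of rank at least three. We also restore three maps missing from the original statement.

## 1. The theorem

A finite *regular map* without boundary is given by its automorphism group $G$ together with generating involutions $r_0,r_1,r_2$ such that $r_0r_2=r_2r_0$. Two maps are isomorphic when a group isomorphism matches their triples. Put
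$$a=r_1r_2,\qquad C=\langle a\rangle,\qquad D=\langle r_1,r_2\rangle,\qquad n=|C|.$$
The vertices are the cosets of $D$, and $n$ is the valency. The map is orientable if and only if some subgroup of index $2$ contains no $r_i$. Its *Petrie dual* is given by $(r_0r_2,r_1,r_2)$.

Call the map *primitive* if $G$ acts faithfully and primitively on the vertices, that is, if $D$ is maximal and contains no nontrivial normal subgroup of $G$. Then $n\ge3$, since otherwise $r_2$ would be central. A primitive group is *affine* if it has a nontrivial solvable normal subgroup. Equivalently, $G=V\rtimes D$, where $V$ is a faithful irreducible $\mathbb F_pD$-module, identified with the vertex set.

Let $s\in\overline{\mathbb F}_p^{\,*}$ have order $n$, with $-1\in\langle s\rangle$. The *generalised Paley map* $\mathcal P(s)$ is the oriented map with vertex set $\mathbb F_p(s)$ in which the neighbours of $x$ are $x+1,x+s,\dots,x+s^{n-1}$, in that cyclic order [J]. Its graph is a generalised Paley graph.

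**Theorem.** *The automorphism group of a primitive regular map is almost simple or affine.*

**(I)** *In the almost simple case all the maps are non-orientable. The pairs $(G,n)$ that occur, and the number $\nu$ of maps for each, are as follows. Here $q=p^e$ with $p$ prime, and congruences are modulo $4$.*

| $G$ | conditions | $n$ | $\nu/\phi(n)$ |
|---|---|---|---|
| $\mathrm{PSL}_2(q)$ | $q\ge13$ odd | $(q-1)/2$ | $(q-5)/8e$ if $q\equiv1$; $(q+1)/8e$ if $q\equiv3$ |
| $\mathrm{PSL}_2(q)$ | $q\ge11$ odd | $(q+1)/2$ | $(q-1)/8e$ if $q\equiv1$; $(q-3)/8e$ if $q\equiv3$ |
| $\mathrm{PGL}_2(q)$ | $q\ge7$ odd | $q-1$ | $(q-2)/2e$ |
| $\mathrm{PGL}_2(q)$ | $q\ge5$ odd | $q+1$ | $(q-2)/2e$ |
| $\mathrm{PSL}_2(q)$ | $q\ge4$ even | $q\pm1$ | $(q-2)/2e$ |
| $\mathrm{Sz}(q)$ | $p=2$, $e\ge3$ odd | $q-1$ | $(q-2)/2e$ |

**(II)** *Affine maps of valency $n\ge3$ in characteristic $p$ exist if and only if $p\nmid n$ and $pn$ is even. Let $d$ be the (even) order of $\langle p,-1\rangle\le(\mathbb Z/n)^*$. Then $|V|=p^d$, and the maps form $\phi(n)/d$ Petrie dual pairs $\mathcal M^\pm$, with $\mathcal M^+$ orientable and $\mathcal M^-$ non-orientable.*

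- **(A)** *If $-1$ is a power of $p$ modulo $n$, then $C$ is irreducible on $V\cong\mathbb F_{p^d}$, and $\mathcal M^+$ is a generalised Paley map.*
- **(B)** *Otherwise $V=V_0\oplus V_1$, where $C$ has mutually inverse irreducible actions on the summands $V_i\cong\mathbb F_{p^{d/2}}$, and $D\setminus C$ interchanges them. The quotients $\mathcal M^+/V_i$ are a chiral pair of generalised Paley maps, and $\mathcal M^+$ is their join (least common regular cover).*

### Previous work

The theorem is due to Jones and Mačaj [JM, Proposition 3.1 and Theorems 4.2, 4.3, 7.1], with one correction. Their arXiv text omits $G=\mathrm{PGL}_2(5)\cong S_5$ with $n=6$. This case occurs: take
$$r_0=(3\,4),\qquad r_1=(2\,3)(4\,5),\qquad r_2=(1\,2),$$
so that $D$ is the maximal subgroup $S_3\times S_2$. It gives three maps.

Their proof first uses the O'Nan–Scott theorem. It then takes the possible simple socles from a lemma of C. H. Li, which we know through its quotation in [JM, Lemma 4.1], and inspects their automorphism groups. The recent classification of primitive groups with dihedral stabilisers in [LD] also quotes this list of socles. For (II), Jones and Mačaj use Jones's classification [J] of vertex-primitive orientably regular maps. Jajcay, Li, Širáň and Wang [JLSW] had treated the affine case in their study of quasiprimitive maps.

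### What is new

1. One lemma on normal subgroups (Lemma 1) replaces the O'Nan–Scott analysis. It also gives non-orientability, and the simplicity of a non-affine $G$ when $n$ is odd.
2. The list of groups is proved rather than quoted (Section 4). The main step is the trace argument of Lemma 2. The only lists of maximal subgroups we need are the classical ones for the groups in the answer.
3. One formula replaces the three counting arguments of [JM, §5]. No normalisers in $\operatorname{Aut}G$ are computed.
4. In the affine case we solve directly for $r_0,r_1,r_2$. All of (II) is read off from the solution.

The use of Frobenius kernels in Lemma 1 is adapted from [J, Theorem 5.1]. Counting generating tuples modulo automorphisms is P. Hall's method, also used in [JM]. The Gorenstein–Walter theorem has been applied to regular maps before, for example in [BNS].

## 2. Results quoted

We use the Feit–Thompson theorem, the existence and nilpotence of Frobenius kernels, and the following standard results. Write $O(G)$ for the largest normal subgroup of odd order. A four-group counts as dihedral.

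**For even valency.**

**(E1)** (Suzuki; see [B, §1].) A finite $2$-group with a self-centralising four-subgroup is dihedral or semidihedral.

**(E2)** (Glauberman's $Z^*$-theorem [Gl].) Let $O(G)=1$ and let $P$ be a Sylow $2$-subgroup. An involution of $P$ that is $G$-conjugate to no other element of $P$ is central in $G$.

**(E3)** (Gorenstein–Walter [GW].) If $O(G)=1$ and the Sylow $2$-subgroups are dihedral, then $G$ is a $2$-group, or $G\cong A_7$, or $\mathrm{PSL}_2(q)\le G\le\mathrm{P\Gamma L}_2(q)$ with $q$ odd.

**For odd valency.**

**(O1)** (Classification of finite simple groups.) A non-abelian finite simple group is alternating, sporadic, the Tits group, or of the form $\mathbf G^F/Z$. Here $\mathbf G$ is a simply connected simple algebraic group of rank $\ell$ in characteristic $p$, $F$ is a Steinberg endomorphism, and $Z=Z(\mathbf G)^F$.

**(O2)** ([MT, §§21–26].) In the last case $p\nmid|Z|$, and the Sylow $p$-subgroups are non-abelian if $\ell\ge2$. Every $p'$-element of $\mathbf G^F$ lies in an $F$-stable maximal torus $\mathbf T$, and $Z\le\mathbf T^F$. On the $\ell$-dimensional space $X(\mathbf T)\otimes\mathbb R$, the map $F$ acts as $q\sigma$, where $q>1$, and $\sigma$ has finite order and normalises the Weyl group $W$. Moreover
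$$N_{\mathbf G}(\mathbf T)^F/\mathbf T^F\cong C_W(\sigma),\qquad |\mathbf T^F|=|\det(q\sigma-1)|.$$
For untwisted groups $\sigma\in W$. The number $q$ is the usual field parameter, except for Suzuki and Ree groups, where that parameter is $q^2$.

**(O3)** (From the conjugacy classes listed in [At].) Let $S$ be sporadic or the Tits group, with a cyclic Sylow subgroup $P$ such that $|N_S(P):C_S(P)|=2$. Then $(S,|P|)$ is $(J_1,3)$, $(J_1,5)$ or $(J_3,5)$, and $|C_S(P)|=30$.

**For the groups in the answer** (Dickson and Suzuki; see [H, §II.8], [Gi], [S]).

**(R1)** Among the groups $\mathrm{PSL}_2(q)$ and $\mathrm{PGL}_2(q)$ with $q\ge4$, and $\mathrm{Sz}(q)$ with $q\ge8$, a maximal dihedral subgroup of order $2n$ exists exactly for the pairs $(G,n)$ in the table. It is unique up to conjugacy. Here $\mathrm{PSL}_2(5)$ is listed as $\mathrm{PSL}_2(4)$.

**(R2)** The outer automorphism groups and involution centralisers are as follows.

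- For $q$ even, $|\operatorname{Out}G|=e$, and each involution centraliser contains $q-1$ involutions.
- For $G=\mathrm{PSL}_2(q)$ with $q\equiv\delta=\pm1\pmod4$, we have $|\operatorname{Out}G|=2e$, and involution centralisers are dihedral of order $q-\delta$.
- For $G=\mathrm{PGL}_2(q)$ with $q$ odd, $|\operatorname{Out}G|=e$. There is one class of involutions inside $\mathrm{PSL}_2(q)$ and one outside. Their centralisers are dihedral, one of order $2(q-1)$ and the other of order $2(q+1)$.

## 3. Normal subgroups

From now on the map is primitive. Call the elements of $D\setminus C$ the *reflections of $D$*. Every subgroup of $C$ is normal in $D$, so primitivity gives
$$N_G(X)=D\qquad\text{whenever }1\ne X\le C.\tag{1}$$

**Lemma 1.** *If $G$ is not affine, then every normal subgroup $N\ne1$ contains a reflection of $D$.*

*Proof.* Suppose that $N\cap D\le C$. Since $G=ND$, the subgroup $H=NC$ is normal in $G$, and $H\cap D=C\ne H$.

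Let $g\in H$ with $X=C\cap gCg^{-1}\ne1$. Then $X$ and $g^{-1}Xg$ are subgroups of equal order in the cyclic group $C$, so they coincide. By (1), $g\in H\cap D=C$.

Thus $H$ is a Frobenius group with complement $C$. Its kernel is nilpotent, so the Fitting subgroup of $H$ is a nontrivial solvable normal subgroup of $G$, a contradiction. ∎

This has two consequences when $G$ is not affine.

- *The map is non-orientable.* A subgroup of index $2$ avoiding $r_1$ and $r_2$ would contain no reflection of $D$.
- *If $n$ is odd, then $G$ is simple.* The reflections of $D$ are then conjugate, and they generate $D$. So any normal subgroup $N\ne1$ contains $D$, and $N=ND=G$.

## 4. The non-affine groups

**Lemma 2.** *Let $W\le\mathrm{GL}_\ell(\mathbb R)$ be an irreducible Weyl group of rank $\ell\ge2$. Let $\sigma\in\mathrm{GL}_\ell(\mathbb R)$ have finite order and normalise $W$. If $|C_W(\sigma)|\le2$, then $\ell=2$ and $\sigma$ has eigenvalues $1,-1$.*

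*Proof.* Put $W^+=W\cap\mathrm{SL}_\ell(\mathbb R)$. The $W$-conjugates of $\sigma$ lie in $W^+\sigma$. There are at least $|W|/2$ of them, so they fill this coset. Hence
$$\operatorname{tr}(w\sigma)=\operatorname{tr}\sigma\qquad\text{for all }w\in W^+.\tag{2}$$

Suppose that $\ell\ge3$. The group $W$ is irreducible on $\mathbb C^\ell$, and its reflections have trace $\ell-2\ne0$. Therefore
$$\sum_{w\in W^+}(\operatorname{tr}w)^2<\sum_{w\in W}(\operatorname{tr}w)^2=2|W^+|,$$
so $W^+$ is also irreducible on $\mathbb C^\ell$. Consequently $\sum_{w\in W^+}w=0$, and by Burnside's theorem $W^+$ spans the full matrix algebra. Summing (2) gives $\operatorname{tr}\sigma=0$. Then (2) gives $\operatorname{tr}(x\sigma)=0$ for every matrix $x$, which is absurd for $x=\sigma^{-1}$.

So $\ell=2$, and the finite group $W\langle\sigma\rangle$ preserves a Euclidean structure on the plane. A rotation commutes with $W^+$, which has order at least $3$. Hence $\sigma$ is a reflection. ∎

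**Proposition 3.** *If $G$ is not affine, then it is $\mathrm{PSL}_2(q)$ or $\mathrm{PGL}_2(q)$ with $q\ge4$, or $\mathrm{Sz}(q)$ with $q\ge8$.*

*Proof for even $n$.* Since $G$ has no nontrivial solvable normal subgroup, $O(G)=Z(G)=1$. Let $z$ be the involution of $C$. By (1), $C_G(z)=D$, so the four-group $\langle z,r_2\rangle$ is self-centralising. By (E1), a Sylow $2$-subgroup $P$ containing it is dihedral or semidihedral.

Suppose that $P$ is semidihedral, with central involution $u$. Then $z$ is not $G$-conjugate to $u$, because $C_G(z)$ has dihedral Sylow $2$-subgroups. The non-central involutions of a semidihedral group form one class, so all involutions of $P$ other than $u$ are conjugate to $z$. Now (E2) gives $u\in Z(G)$, a contradiction.

So (E3) applies. The group $A_7$ is excluded, since its involution centralisers have order $24$ and it has no element of order $12$. As $G$ is not solvable, $\mathrm{PSL}_2(q)\le G\le\mathrm{P\Gamma L}_2(q)$ with $q\ge5$ odd.

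An involution of $\mathrm{P\Gamma L}_2(q)$ outside $\mathrm{PGL}_2(q)$ is conjugate to a field automorphism, by Lang's theorem. It therefore centralises a copy of $\mathrm{PSL}_2(\sqrt q)$ in $\mathrm{PSL}_2(q)$, and hence a four-group there. Since $P$ has no elementary abelian subgroup of order $8$, $G$ contains no such involution. As $G$ is generated by involutions, $G\le\mathrm{PGL}_2(q)$.

*Proof for odd $n$.* Now $G$ is simple, and (1) gives
$$C_G(c)=C\qquad\text{for }1\ne c\in C.\tag{3}$$
Let $r$ be any prime dividing $n$, and let $P$ be the Sylow $r$-subgroup of $C$. It is a Sylow subgroup of its normaliser $D$, and hence of $G$. Thus
$$P\text{ is a cyclic Sylow $r$-subgroup of }G,\qquad |N_G(P):C_G(P)|=2.\tag{4}$$
We go through (O1).

*Sporadic groups and the Tits group.* These are excluded by (O3), because $|C_G(P)|=n$ is odd.

*Alternating groups $A_m$, $m\ge5$.* By (4), $m<2r$ and $P$ is generated by an $r$-cycle. Its normaliser induces $(r-1)/2$ automorphisms of $P$ if $m\le r+1$, and $r-1$ otherwise. So $G$ is $A_5\cong\mathrm{PSL}_2(4)$ or $A_6\cong\mathrm{PSL}_2(9)$.

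*Groups $\mathbf G^F/Z$.* If $\ell=1$, then $G=\mathrm{PSL}_2(q)$. Let $\ell\ge2$. Then $p\nmid n$ by (4), so a preimage of $a$ lies in an $F$-stable maximal torus $\mathbf T$. By (3), $\mathbf T^F/Z=C$. By (1), $N_{\mathbf G}(\mathbf T)^F/Z\le D$. Hence $|C_W(\sigma)|\le2$, and Lemma 2 and (O2) give
$$\ell=2,\qquad n=(q^2-1)/|Z|.$$
In types $B_2$ and $G_2$, the group $C_W(\sigma)$ would contain the four elements $\pm1,\pm\sigma$. In type ${}^2G_2$, the number $n=q^2-1$ would be even. Type ${}^2B_2$ gives the Suzuki groups.

There remain $\mathrm{PSL}_3(q)$ and $\mathrm{PSU}_3(q)$; put $\varepsilon=1$ and $\varepsilon=-1$ respectively. The matrices $\operatorname{diag}(\lambda,\lambda,\lambda^{-2})$ with $\lambda^{q-\varepsilon}=1$ give a subgroup $Y\le G$ that commutes with a copy of $\mathrm{SL}_2(q)$. Its order $(q-\varepsilon)/|Z|$ divides $n$. By (4) and (3), an element of prime order in $Y$ would have an abelian centraliser. So $Y=1$, and $q-\varepsilon=|Z|\in\{1,3\}$.

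As $\mathrm{PSU}_3(2)$ is solvable, $G$ is $\mathrm{PSL}_3(2)\cong\mathrm{PSL}_2(7)$ or $\mathrm{PSL}_3(4)$. In the latter case $D$ is a Sylow $5$-normaliser of order $10$. It then lies in a conjugate of $\mathrm{SL}_2(4)\cong A_5$, contrary to maximality. ∎

## 5. Counting: proof of (I)

By Proposition 3 and (R1), a non-affine $G$ is almost simple and $(G,n)$ is in the table. Non-orientability was proved in Section 3.

Conversely, fix a pair $(G,n)$ in the table. We count the triples defining primitive maps of valency $n$. There are $|G|/2n$ choices of $D$, then $n$ choices of a reflection $r_2$ of $D$, and then $\phi(n)$ choices of $r_1$. By maximality, $r_0$ can be any involution in $C_G(r_2)\setminus D$.

Let $\iota$ be the number of involutions in $C_G(t)$, averaged over the reflections $t$ of $D$. The number lying in $D$ is $\kappa=1$ for odd $n$, and $\kappa=3$ for even $n$. The group $\operatorname{Aut}G$ has order $|G|\,|\operatorname{Out}G|$ and acts freely on generating triples. Hence
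$$\nu=\frac{\phi(n)\,(\iota-\kappa)}{2\,|\operatorname{Out}G|}.$$
Now apply (R2).

- If $q$ is even, then $\iota-\kappa=(q-1)-1=q-2$.
- If $G=\mathrm{PSL}_2(q)$ with $q$ odd, then $\iota=(q-\delta)/2+1$. So $\iota-\kappa$ is $(q-\delta)/2$ for odd $n$, and $(q-\delta-4)/2$ for even $n$.
- If $G=\mathrm{PGL}_2(q)$ with $q$ odd, then $a\notin\mathrm{PSL}_2(q)$, since that group has no element of order $q\pm1$. So exactly half the reflections of $D$ lie in each class of involutions. The two centralisers contain $q$ and $q+2$ involutions, giving $\iota-\kappa=(q+1)-3=q-2$.

These give the values in the table. All are positive, so every listed pair occurs. ∎

## 6. The affine maps: proof of (II)

We compose maps from right to left. For $s\in\overline{\mathbb F}_p^{\,*}$ of order $n$, let $f_s\in\mathbb F_p[X]$ be the monic polynomial whose roots are the distinct elements $s^{\pm p^i}$. It has degree $d$. These sets of roots partition the primitive $n$th roots of unity, so there are $\phi(n)/d$ polynomials $f_s$.

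**Solving for the generators.** Let $G=V\rtimes D$. By (1), no non-identity element of $C$ fixes a nonzero vector. So any eigenvalue $s$ of $a$ has order $n$, and in particular $p\nmid n$. The kernel of $f_s(a)$ is nonzero. It is $D$-invariant, since the roots of $f_s$ are closed under inversion. Hence $f_s(a)=0$. As $a$ is conjugate to $a^{-1}$, every root of $f_s$ is an eigenvalue of $a$. Thus $f_s$ is the minimal polynomial of $a$.

Put $v=r_0(0)\ne0$. Since $r_2$ commutes with $r_0$, it fixes $v$, and so $r_2a^iv=a^{-i}v$. By irreducibility the vectors $a^iv$ span $V$. We may therefore identify $V$ with the ring
$$R=\mathbb F_p[a]\cong\mathbb F_p[X]/(f_s),$$
with $v=1$. Then $r_2$ is the ring automorphism $x\mapsto\bar x$ that inverts $a$.

Now $r_0(x)$ is $1+bx$ or $1+b\bar x$ for some $b\in\langle a\rangle$, and $r_0(1)=0$ forces $b=-1$. Thus $-1\in\langle a\rangle$, so $pn$ is even, and
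$$r_2(x)=\bar x,\qquad r_1(x)=a\bar x,\qquad r_0(x)=1-\bar x\ \text{ or }\ 1-x.\tag{5}$$
Call these two triples $\mathcal M^+$ and $\mathcal M^-$ respectively. They are Petrie duals.

**Existence and number.** Conversely, let $n\ge3$, $p\nmid n$ and $pn$ be even. Take $s$ of order $n$, and put $K=\mathbb F_p(s)$ and $R=\mathbb F_p[X]/(f_s)$, with $a$ the image of $X$.

- In case (A), $s^{-1}$ is a Galois conjugate of $s$. Then $R=K$, $a=s$, and the bar is the field automorphism of order $2$.
- In case (B), the Chinese remainder theorem gives $R=K\times K$ and $a=(s,s^{-1})$. The bar swaps the coordinates.

In both cases $-1\in\langle a\rangle$. So (5) defines involutions of $R\rtimes D$, where $D=\langle r_1,r_2\rangle$ is dihedral of order $2n$, and $r_0r_2=r_2r_0$. A $D$-invariant subspace of $R$ is a bar-invariant ideal, hence is $0$ or $R$. Thus $D$ is maximal in $R\rtimes D$. Since $r_0\notin D$, both triples define primitive maps.

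The translation group $R$ is self-centralising, so it is the unique minimal normal subgroup. Hence $f_s$, the minimal polynomial of $r_1r_2$ on this subgroup, is an invariant of the map. By (5), it determines the pair $\mathcal M^\pm$. There are therefore exactly $\phi(n)/d$ pairs.

**Orientability.** A subgroup of index $2$ avoiding $r_1$ and $r_2$ contains $R$ and $a$, so it is $R\rtimes C$. This subgroup contains $x\mapsto1-x$ but not $x\mapsto1-\bar x$. So $\mathcal M^+$ is orientable and $\mathcal M^-$ is not.

**Identification.** In $\mathcal M^+$ an edge joins $0$ to $r_0(0)=1$, the rotation about $0$ is multiplication by $a$, and translations preserve orientation. So the neighbours of $x$ are $x+1,x+a,\dots,x+a^{n-1}$, in cyclic order.

In case (A) this says that $\mathcal M^+=\mathcal P(s)$.

In case (B) the two coordinate projections map $\mathcal M^+$ onto the mirror images $\mathcal P(s)$ and $\mathcal P(s^{-1})$. These are not isomorphic as oriented maps, since their rotations have different minimal polynomials on the normal Sylow $p$-subgroup $K$. The kernels $V_0,V_1$ of the projections are normal in $R\rtimes C$ and meet trivially, so $\mathcal M^+$ is the join of this chiral pair. This completes the proof of the theorem. ∎

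**Remark.** The types and genera given in [JM] also follow from (5). In $\mathcal M^+$,
$$r_0r_1(x)=1-a^{-1}x,\qquad (r_0r_1r_2)^2(x)=x+1-a^{-1}.$$
The first map has a fixed point, so the face length $m$ is the order of $-a$. This is $n/2$ if $n\equiv2\pmod4$, and $n$ otherwise. The second formula gives Petrie length $2p$. The Euler characteristics of $\mathcal M^+$ and $\mathcal M^-$ are therefore $p^d(1-\frac n2+\frac nm)$ and $p^d(1-\frac n2+\frac n{2p})$.
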